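\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}

\numberwithin{equation}{section}
\newtheorem*{Harris}{Harris's Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A Short Proof of the Upper Bound for Bootstrap Percolation]{A Short Proof of the Second-Order Upper Bound for Bootstrap Percolation in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In $r$-neighbor bootstrap percolation, each vertex of a graph starts out infected with probability~$p$, and a healthy vertex catches the infection once $r$ of its neighbors have it. Uzzell proved that for $d \geq r \geq 2$, the critical probability for the infection to cover $[n]^d$ satisfies
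\[
p_c([n]^d, r) \leq \Biggl(\frac{\lambda(d,r)}{\log_{(r-1)}(n)} - \frac{c_{d,r}}{\bigl(\log_{(r-1)}(n)\bigr)^{3/2}}\Biggr)^{d-r+1}
\]
for large~$n$, where $\lambda(d,r)$ is the sharp threshold constant and $c_{d,r} > 0$. We give a short proof of this theorem. In place of an enumeration of the ways in which a droplet can grow, we use one three-term inequality for a single step of its growth. The only outside result that we need is Harris's Lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Let $G$ be a graph, let $r \in \N$, and call the vertices of a set $A \subseteq V(G)$ \emph{infected}. The \emph{$r$-neighbor bootstrap process}, which goes back to Chalupa, Leath, and Reich~\cite{CLR}, repeatedly infects any vertex that has at least $r$ infected neighbors. No vertex ever recovers. The set $A$ \emph{percolates} if every vertex is infected in the end. When $A$ contains each vertex independently with probability~$p$, the \emph{critical probability} is
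\[
p_c(G,r) = \inf\bigl\{p : \Prob(A \text{ percolates}) \geq 1/2\bigr\}.
\]

For $r \leq d$, every positive density suffices to infect $\Z^d$, by results of van Enter~\cite{vanEnter} and Schonmann~\cite{Schon}. It is therefore natural to ask how quickly $p_c([n]^d,r)$ tends to zero, where $[n] = \{1,\dots,n\}$. Write $\log_{(k)}$ for the natural logarithm iterated $k$ times. For $d \geq r \geq 2$, the order of magnitude is $(\log_{(r-1)}(n))^{-(d-r+1)}$. This is due to Aizenman and Lebowitz~\cite{AL} for $r = 2$, to Cerf and Cirillo~\cite{CC} for $d = r = 3$, and to Cerf and Manzo~\cite{CM} in general.

The first sharp constant was found by Holroyd~\cite{Hol}, in two dimensions. His result was refined by Gravner and Holroyd~\cite{GH} from above, and by Gravner, Holroyd, and Morris~\cite{GHM} and Hartarsky and Morris~\cite{HM} from below, with the outcome that
\[
p_c\bigl([n]^2,2\bigr) = \frac{\pi^2}{18\log n} - \frac{\Theta(1)}{(\log n)^{3/2}}.
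\]
Hartarsky and Teixeira~\cite{HT} have since computed the coefficient of the second term, with full details for the closely related Frob\"ose model.

To describe the sharp constant in general, let $k \geq 1$ and $u \in (0,1)$, and let $\beta_k(u)$ be the positive root of
\begin{equation}\label{eq:beta}
X^2 = \bigl(1 - (1-u)^k\bigr)X + u(1-u)^k.
\end{equation}
Set
\begin{equation}\label{eq:lambda}
g_k(z) = -\log \beta_k\bigl(1 - e^{-z}\bigr), \qquad \lambda(d,r) = \int_0^\infty g_{r-1}\bigl(z^{d-r+1}\bigr)\,dz.
\end{equation}
Balogh, Bollob\'as, and Morris~\cite{BBM} and Balogh, Bollob\'as, Duminil-Copin, and Morris~\cite{BBDM} showed that
\[
p_c\bigl([n]^d,r\bigr) = \biggl(\frac{\lambda(d,r) + o(1)}{\log_{(r-1)}(n)}\biggr)^{d-r+1}.
\]
Uzzell~\cite{Uzzell} then extended the bound of Gravner and Holroyd to all $d$ and~$r$. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Uzzell]\label{thm:main}
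Let $d \geq r \geq 2$. There is a constant $c_{d,r} > 0$ such that, for all sufficiently large~$n$,
\begin{equation}\label{eq:main}
p_c([n]^d, r) \leq \Biggl(\frac{\lambda(d,r)}{\log_{(r-1)}(n)} - \frac{c_{d,r}}{\bigl(\log_{(r-1)}(n)\bigr)^{3/2}}\Biggr)^{d-r+1}.
\end{equation}
\end{theorem}

As in~\cite{Uzzell}, we show that when $p$ equals the right-hand side of~\eqref{eq:main}, percolation has probability tending to~$1$.

The proofs in \cite{GH} and~\cite{Uzzell} let a growing cube make many detours around empty regions. They construct an event for each sequence of detours, check that these events are disjoint, estimate their probabilities, and count them. We keep the idea of a detour and its length scale, both of which are due to Gravner and Holroyd. However, we only ever examine one step of the growth, and we do not require the droplet to become a cube again afterwards. This step is Lemma~\ref{le:step}, which appears to be new. It removes the counting, and also the estimate for gaps in sequences of events with unequal probabilities. The induction on the threshold is shorter as well: it uses a union bound in place of the auxiliary lemmas that \cite{Uzzell} quotes from \cite{HolMod} and~\cite{BBM}.

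Several other ingredients are borrowed, although we prove them here. The two-term recursion behind $\beta_k$ comes from \cite{Hol} and~\cite{BBM}. Growing a cube by solving lower-dimensional problems on its faces is the method of \cite{Schon}, \cite{HolMod}, and~\cite{BBM}. Recursions over the dimensions of a growing rectangle are central to~\cite{HT}, where much finer two-dimensional results are obtained by also recording which sides of the rectangle are blocked.

Section~\ref{se:outline} describes the argument informally, and Section~\ref{se:notation} fixes notation. Section~\ref{se:aux} introduces the auxiliary structures and states the result that we prove about them, Theorem~\ref{thm:aux}. Its key estimate is established in Section~\ref{se:base}. The proofs of both theorems are completed in Section~\ref{se:proofs}, and Section~\ref{se:open} records some open questions.

\section{Outline of the Proof of Theorem~\ref{thm:main}}\label{se:outline}

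\subsection{Two Dimensions}

Let $d = r = 2$ and $L \approx 1/p$. The main task is to show that a small infected square grows large with probability at least $\exp(-2\lambda L + c\sqrt{L})$, where $\lambda = \lambda(2,2)$.

Consider an infected rectangle whose shorter side, say its width, has length~$a$. We try to increase the width. If the next column contains an infected site, then we gain one column. If it does not, but the column after it does, then we gain two. Repeating these two moves yields the first-order estimate $\exp(-2\lambda L)$.

Now suppose that $a$ is of order~$L$. With probability bounded away from zero, both columns are empty up to height~$a$. In that case we make a third move. We grow upward to height $a + \sqrt{L}$, unless we are already there, and look for an infected site in the next $\sqrt{L}$ sites of the second column. We find one with probability of order $1/\sqrt{L}$. The upward growth is unlikely, but it would have had to happen later in any case, and doing it early loses only a constant factor.

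The third move therefore improves a step by a factor of $1 + \Omega(1/\sqrt{L})$. No move increases the shorter side by more than~$2$, so this improvement is collected $\Omega(L)$ times. The total gain is $\exp(\Omega(\sqrt{L}))$.

\subsection{Higher Dimensions}

A site on a face of an infected cube already has one infected neighbor, so its threshold is effectively lowered by one. Passing to a face $r - 2$ times, we reach a problem with threshold~$2$ in dimension $d - r + 2$. Here a site can also be helped by initially infected neighbors in the $r - 2$ directions that we have discarded. The three moves apply to this problem as they stand.

We then raise the threshold one unit at a time. At each stage, a large cube is likely to contain a small cube that becomes infected, and the small cube is likely to spread by filling its faces. Each stage costs one exponential in the side length.

\section{Notation and Preliminaries}\label{se:notation}

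Fix $d \geq r \geq 2$ and put
\[
s = d - r + 1, \qquad D = s + 1, \qquad \lambda = \lambda(d,r), \qquad L = \bigl(-\log(1-p)\bigr)^{-1/s}.
\]
Constants depend only on $d$ and~$r$ unless we say otherwise. We always assume that $p$ is sufficiently small, so that $L \sim p^{-1/s}$ is large. We write $e_1,\dots,e_d$ for the standard basis and $[a,b]$ for the set of integers between $a$ and~$b$.

The random set $A$ contains each site of $\Z^d$ independently with probability~$p$; the process on $[n]^d$ starts from $A \cap [n]^d$. A set is \emph{occupied} if it meets $A$, and \emph{empty} otherwise. A set of $N$ sites is thus empty with probability $e^{-N/L^s}$. An event is \emph{increasing} if adding sites to $A$ cannot destroy it. We use the following inequality~\cite{Harris}.

\begin{Harris}
If $E_1,\dots,E_k$ are increasing events that depend on finitely many sites, then $\Prob(E_1 \cap \dots \cap E_k) \geq \Prob(E_1)\cdots\Prob(E_k)$.
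\end{Harris}

For $a \in \N$, let $u_a = 1 - e^{-(a/L)^s}$, the probability that a set of $a^s$ sites is occupied, and let
\[
\mu_a = 1 - (1-u_a)^{r-1}, \qquad \nu_a = u_a(1-u_a)^{r-1}, \qquad b_a = \beta_{r-1}(u_a).
\]
Then \eqref{eq:beta} reads
\begin{equation}\label{eq:quad}
b_a^2 = \mu_a b_a + \nu_a.
\end{equation}

\begin{lemma}\label{le:b}
The sequence $(b_a)$ is increasing, takes values in $(0,1)$, and satisfies
\begin{equation}\label{eq:prod}
\prod_{a \geq 1} b_a \geq e^{-\lambda L} > 0.
\end{equation}
Moreover, there is a constant $C > 0$ such that
\begin{equation}\label{eq:lip}
b_a/b_{a'} \geq e^{-C(a'-a)/L} \qquad \text{whenever } L \leq a \leq a' \leq 3L.
\end{equation}
\end{lemma}

\begin{proof}
Let $k = r - 1$. The number $\beta_k(u)$ is the unique positive root of $\psi_u(X) = X^2 - X + (1-u)^k(X-u)$. Since $\psi_u(u) < 0 < \psi_u(1)$, we have $u < \beta_k(u) < 1$. If $u < v < 1$, it follows that $\psi_v(\beta_k(u)) < \psi_u(\beta_k(u)) = 0$, and so $\beta_k(v) > \beta_k(u)$.

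Hence $\phi(z) = g_k(z^s)$ is positive and decreasing. It is at most $-\log(1 - e^{-z^s})$, so its integral $\lambda$ is finite. As $b_a = e^{-\phi(a/L)}$, the bound $\sum_{a \geq 1}\phi(a/L) \leq \lambda L$ gives~\eqref{eq:prod}. Finally, $\phi$ is smooth by the quadratic formula, so \eqref{eq:lip} holds with $C = \max_{1 \leq z \leq 3}\lvert\phi'(z)\rvert$.
\end{proof}

\section{Percolation in Auxiliary Structures}\label{se:aux}

Let $1 \leq j \leq r$. A \emph{$j$-plate of side~$m$} is the set
\[
[m]^{d-r+j} \times \{0\}^{r-j},
\]
together with the $r - j$ \emph{rear directions} $-e_i$ for $i > d - r + j$, or any image of this structure under an isometry of~$\Z^d$. Each site of the plate has one \emph{rear neighbor} in each rear direction. One should think of the rear neighbors as having been infected earlier.

Given a $j$-plate $Q$, start with $A$ infected, and repeatedly infect any site of $Q$ that has at least $j$ infected neighbors other than its rear neighbors. Sites outside $Q$ keep their initial states. We call $Q$ \emph{good} if this infects all of~$Q$. This event is increasing and depends only on the sites within distance~$1$ of~$Q$. By symmetry, its probability depends only on $j$ and $m$ (and $p$), and we denote it by $P_j(m)$. Plates are a variant of the structures $C^*$ of~\cite{BBM}.

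\begin{theorem}\label{thm:aux}
There is a constant $c > 0$ with the following property. Let $L_1 = L^2$, and for $2 \leq j \leq r$ define $L_j$ by
\begin{equation}\label{eq:scales}
\log_{(j-1)}(L_j) = \lambda L - \frac{c\sqrt{L}}{j}.
\end{equation}
Let $1 \leq j \leq r$ and $K \geq 1$. If $p$ is sufficiently small in terms of $d$, $r$, and~$K$, then
\begin{enumerate}[\upshape(a)]
\item $P_j(m) \geq L_j^{-d}$ for all $m \geq 3L$;
\item $P_j(m) \geq 1 - m^{-K}$ for all $m \geq L_j$.
\end{enumerate}
\end{theorem}

The case $j = 1$ is immediate. An occupied $1$-plate is good, so
\begin{equation}\label{eq:one}
P_1(m) \geq 1 - e^{-m/L} \qquad \text{for } m \geq L.
\end{equation}
This gives~(a). It also gives~(b), since $m/L \geq \sqrt{m}$ when $m \geq L_1$.

To pass from one value of $j$ to the next, we need a way to enlarge a plate. Let $Q \subseteq Q'$ be boxes such that each side of $Q'$ is obtained from the corresponding side of $Q$ by adding at most one point at each end. Split each side of $Q'$ into the old interval and the individual new points. The products of these pieces partition $Q'$ into \emph{cells}. The \emph{codimension} of a cell is the number of its factors that are new points, so $Q$ is the only cell of codimension~$0$. A site in a cell of codimension $i \geq 1$ has $i$ \emph{inward neighbors}, which are obtained by moving one of these $i$ coordinates into the old interval. They lie in cells of codimension $i - 1$.

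Suppose now that $Q \subseteq Q'$ are $j$-plates of sides $m$ and $m + 1$ with the same rear directions. A cell of codimension~$i$, where $1 \leq i < j$, becomes a $(j-i)$-plate of side~$m$ if we add its inward directions to the rear directions of~$Q'$. We call these plates the \emph{faces} of the pair $(Q,Q')$. There are at most $2^d$ of them.

\begin{lemma}\label{le:faces}
If $Q$ and all faces of $(Q,Q')$ are good, then $Q'$ is good.
\end{lemma}

\begin{proof}
Every step of the process in $Q$ is allowed in the process in $Q'$, so the latter infects~$Q$. Suppose that it infects all cells of codimension less than~$i$, and consider a cell of codimension~$i$. Each of its sites has $i$ infected inward neighbors. If $i \geq j$, then this is enough to infect the cell. Otherwise each site needs only $j - i$ infected neighbors that are neither rear nor inward, and the cell is infected because it is a good $(j-i)$-plate.
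\end{proof}

\section{The Estimate for Threshold Two}\label{se:base}

The second term in Theorem~\ref{thm:main} comes from the following bound.

\begin{lemma}\label{le:droplet}
There is a constant $c_0 > 0$ such that, if $p$ is sufficiently small and $m \geq 3L$, then
\[
P_2(m) \geq \exp\bigl(-D\lambda L + c_0\sqrt{L}\bigr).
\]
\end{lemma}

We identify $\Z^D$ with $\Z^D \times \{0\}^{r-2}$. For $x \in \N^D$, let $R(x) = [x_1] \times \dots \times [x_D]$ and let $\min x$ be the least coordinate of~$x$. Vectors are compared coordinatewise. For $S \subseteq \Z^D$, put
\[
S^+ = S \cup \bigcup_{i = D+1}^{d}(S + e_i), \qquad \text{so that } \lvert S^+\rvert = (r-1)\lvert S\rvert.
\]

Let $x \leq y$. Start with $R(x) \cup (A \cap R(y)^+)$ infected, and repeatedly infect any site of $R(y)$ that has at least two infected neighbors. Let $\EE(x,y)$ be the event that all of $R(y)$ is infected in this way, and let $F(x,y)$ be its probability.

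A site of $R(x)^+ \setminus R(x)$ has only one neighbor in $R(y)$, and that neighbor lies in $R(x)$. Hence $\EE(x,y)$ is determined by the states of the sites in $R(y)^+ \setminus R(x)^+$. Also, $\EE(x,y) \cap \EE(y,z) \subseteq \EE(x,z)$ for $x \leq y \leq z$. These two facts have the following consequence. Suppose that $X_1, X_2, \dots$ are disjoint events, that $x \leq y^{(i)} \leq z$, and that each $X_i$ is contained in $\EE(x,y^{(i)})$ and is determined by $A \cap R(y^{(i)})^+$. Then
\begin{equation}\label{eq:markov}
F(x,z) \geq \sum_i \Prob(X_i)\,F(y^{(i)},z).
\end{equation}

Next, let $t \in [D]$ and consider the layer $W = R(x + e_t) \setminus R(x)$. It is connected, and each of its sites has a neighbor in $R(x)$. So if $R(x)$ is infected, then one infected site in $W^+$ or in $W + e_t$ is enough to infect all of~$W$. In the second case, the infection then spreads through $W + e_t$ for the same reason. Therefore
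\begin{equation}\label{eq:layers}
\begin{aligned}
\{W^+ \text{ is occupied}\} &\subseteq \EE(x, x + e_t),\\
\{W + e_t \text{ is occupied}\} &\subseteq \EE(x, x + 2e_t).
\end{aligned}
\end{equation}
Given $a \in \N$ with $a \leq \min x$, let $S$ consist of the $a^s$ sites of $W$ whose coordinates other than the $t$th are at most~$a$. The first two moves of Section~\ref{se:outline} are the disjoint events
\begin{equation}\label{eq:moves}
X_1 = \{S^+ \text{ is occupied}\}, \qquad X_2 = \{S^+ \text{ is empty and } S + e_t \text{ is occupied}\}.
\end{equation}
They have probabilities $\mu_a$ and~$\nu_a$. By~\eqref{eq:layers}, we may use them in~\eqref{eq:markov} with $y^{(1)} = x + e_t$ and $y^{(2)} = x + 2e_t$, provided that $x + 2e_t \leq z$.

\begin{lemma}\label{le:cross}
If $a \leq \min x$, $t \in [D]$, and $\ell \geq 0$, then $F(x, x + \ell e_t) \geq \mu_a b_a^{\ell}$.
\end{lemma}

\begin{proof}
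For $\ell \leq 1$, the left-hand side is at least~$\mu_a$. For $\ell \geq 2$, by \eqref{eq:markov} and induction on~$\ell$, it is at least $\mu_a \cdot \mu_a b_a^{\ell-1} + \nu_a \cdot \mu_a b_a^{\ell-2}$. This equals $\mu_a b_a^{\ell}$ by~\eqref{eq:quad}.
\end{proof}

Now fix $m \geq 3L$ and let $z = (m,\dots,m)$. For $x \in [2,m]^D$, define
\[
\Phi(x) = \prod_{t=1}^{D}\ \prod_{i \geq x_t - 1} b_i \qquad \text{and} \qquad H(x) = \frac{F(x,z)}{\Phi(x)}.
\]
By Lemma~\ref{le:b}, we have $0 < \Phi(x) \leq 1$. The function $\Phi$ is the first-order estimate for $F(x,z)$, and $H$ measures the gain over it. The next lemma is the heart of the proof.

\begin{lemma}\label{le:step}
There is a constant $\kappa > 0$ for which the following holds. Let $x \in [2,m]^D$, and suppose that $a = \min x \leq m - 2$. Then there exists $y \neq x$ with $x \leq y \leq z$ and $\min y \leq a + 2$ such that
\[
H(x) \geq \begin{cases}
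\bigl(1 + \kappa/\sqrt{L}\bigr)H(y) & \text{if } L \leq a \leq 2L,\\
H(y) & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
By symmetry, we may assume that $x_1 = a$. Dividing \eqref{eq:markov} by $\Phi(x)$ gives
\begin{equation}\label{eq:weights}
H(x) \geq \sum_i w_i H(y^{(i)}), \qquad \text{where } w_i = \Prob(X_i)\,\frac{\Phi(y^{(i)})}{\Phi(x)}.
\end{equation}
We will take $y$ to be the $y^{(i)}$ at which $H$ is smallest, so it is enough to bound $\sum_i w_i$ from below.

Let $X_1$ and $X_2$ be as in~\eqref{eq:moves} with $t = 1$, so that $S = \{a+1\} \times [a]^s$. By \eqref{eq:quad} and Lemma~\ref{le:b},
\[
w_1 + w_2 = \frac{\mu_a}{b_{a-1}} + \frac{\nu_a}{b_{a-1}b_a} = \frac{b_a}{b_{a-1}} \geq 1.
\]
This proves the lemma unless $L \leq a \leq 2L$.

In that case we add a third move. Let
\[
h = \lceil\sqrt{L}\,\rceil, \qquad \ell = \max\{a + h - x_2,\, 0\}, \qquad x' = x + \ell e_2, \qquad y^{(3)} = x' + 2e_1.
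\]
Note that $\ell \leq h$, that $\min y^{(3)} \leq a + 2$, and that $y^{(3)} \leq z$ because $a + h \leq 3L \leq m$. Let $X_3$ be the event that
\begin{enumerate}[(i)]
\item $S^+ \cup (S + e_1)$ is empty,
\item $\EE(x,x')$ occurs, and
\item $T = \{a+2\} \times [a+1, a+h] \times [a]^{s-1}$ is occupied.
\end{enumerate}
By~(i), $X_3$ is disjoint from $X_1$ and~$X_2$. The set $T$ lies in the second layer beyond $R(x')$ in direction~$e_1$, so (ii), (iii), and~\eqref{eq:layers} show that $X_3 \subseteq \EE(x,y^{(3)})$. All of the sites involved lie in $R(y^{(3)})^+$. Hence we may include $X_3$ in~\eqref{eq:weights}.

Conditions (i)--(iii) are independent: (ii) involves only sites with first coordinate at most~$a$, and (i) and~(iii) involve disjoint sets of sites with first coordinate greater than~$a$. Condition~(i) has probability $e^{-r(a/L)^s} \geq e^{-r2^s}$. Since $\mu_a \geq u_a \geq 1/2$, Lemma~\ref{le:cross} shows that (ii) has probability at least $b_a^{\ell}/2$. Condition~(iii) has probability
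\[
1 - e^{-ha^{s-1}/L^s} \geq 1 - e^{-1/\sqrt{L}} \geq \frac{1}{2\sqrt{L}}.
\]
Finally, $\Phi(y^{(3)}) \geq \Phi(x') \geq b_{a+h}^{-\ell}\,\Phi(x)$, because $\Phi(x')$ is obtained from $\Phi(x)$ by deleting $\ell$ factors $b_i$, each with $i \leq a + h$. Using \eqref{eq:lip} and $\ell \leq h \leq 2\sqrt{L}$, we conclude that
\[
w_3 \geq \frac{e^{-r2^s}}{4\sqrt{L}}\biggl(\frac{b_a}{b_{a+h}}\biggr)^{\ell} \geq \frac{e^{-r2^s - 4C}}{4\sqrt{L}}.
\]
The lemma follows with $\kappa = e^{-r2^s - 4C}/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:droplet}]
Start from $x^{\circ} = (2,\dots,2)$ and apply Lemma~\ref{le:step} repeatedly. The sum of the coordinates increases each time, so we eventually reach a vector $x^*$ with $\min x^* \geq m - 1$. At most $D$ layers then remain to be filled, and by~\eqref{eq:layers} one prescribed infected site suffices for each. Thus $H(x^*) \geq F(x^*,z) \geq p^D$.

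Along the way, the least coordinate rises from $2$ to more than $2L$ in increments of at most~$2$. It therefore takes at least $\lfloor L/2\rfloor$ values between $L$ and~$2L$, and so
\[
H(x^{\circ}) \geq \bigl(1 + \kappa/\sqrt{L}\bigr)^{\lfloor L/2\rfloor}p^D.
\]
By~\eqref{eq:prod}, $\Phi(x^{\circ}) \geq e^{-D\lambda L}$. The events $R(x^{\circ}) \subseteq A$ and $\EE(x^{\circ},z)$ are independent, and together they imply that the $2$-plate $R(z)$ is good. Hence
\[
P_2(m) \geq p^{2^D}\,\Phi(x^{\circ})H(x^{\circ}) \geq p^{2^D + D}\,e^{-D\lambda L}\bigl(1 + \kappa/\sqrt{L}\bigr)^{\lfloor L/2\rfloor}.
\]
Since $\log(1/p) = O(\log L)$, we may take $c_0 = \kappa/3$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and~\ref{thm:aux}}\label{se:proofs}

Let $c = c_0/D$, where $c_0$ is given by Lemma~\ref{le:droplet}, and define the scales $L_j$ by~\eqref{eq:scales}. We first check that
\begin{equation}\label{eq:gap}
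\log L_j \geq L_{j-1}(\log L_{j-1})^2 \qquad \text{for } 3 \leq j \leq r.
\end{equation}
Apply $\log_{(j-2)}$ to both sides. The left-hand side becomes $\log_{(j-2)}(L_{j-1}) + c\sqrt{L}/(j(j-1))$. If $j = 3$, the right-hand side becomes $\log L_2 + O(\log L)$. If $j \geq 4$, it becomes at most $\log_{(j-2)}(L_{j-1}^2) \leq \log_{(j-2)}(L_{j-1}) + 1$. This proves~\eqref{eq:gap}. In particular, $L_j \geq L_{j-1}^2$ for $j \geq 3$, and the same is clearly true for $j = 2$.

\begin{proof}[Proof of Theorem~\ref{thm:aux}]
We have already dealt with $j = 1$. Let $j \geq 2$, and assume that the theorem holds for all smaller values of $j$ and all~$K$.

\smallskip
\emph{Part~(a).} Let $m \geq 3L$. If $j = 2$, then Lemma~\ref{le:droplet} says that
\begin{equation}\label{eq:a2}
P_2(m) \geq L_2^{-D}e^{c_0\sqrt{L}/2},
\end{equation}
which implies~(a) because $D \leq d$.

If $j \geq 3$, let $M = \lceil 3L\rceil$ and take nested $j$-plates of sides $M, M+1, \dots, m$. By Lemma~\ref{le:faces}, the largest is good if the smallest is contained in $A$ and all faces of consecutive pairs are good. So, by Harris's Lemma,
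\[
P_j(m) \geq p^{M^d}\prod_{t \geq M}\Bigl(\min_{i < j}P_i(t)\Bigr)^{2^d}.
\]
By induction, the minimum is always at least $L_{j-1}^{-d}$, and it is at least $1 - t^{-2}$ once $t \geq L_{j-1}$. Also, $M^d\log(1/p) \leq L_2 \leq L_{j-1}$. It follows that $\log(1/P_j(m)) = O(L_{j-1}\log L_{j-1})$. By~\eqref{eq:gap},
\begin{equation}\label{eq:a3}
P_j(m) \geq L_j^{-1/2},
\end{equation}
which implies~(a).

\smallskip
\emph{Part~(b).} Let $Q$ be a $j$-plate of side $m \geq L_j$, and let
\[
N = \begin{cases}
\lceil(\log m)^4\rceil & \text{if } j = 2,\\
\lceil\sqrt{m}\,\rceil & \text{if } j \geq 3.
\end{cases}
\]
In both cases $N \geq L_{j-1} \geq 3L$. Inside $Q$, choose at least $(m/2N)^{d-r+j}$ $j$-plates of side~$N$, with the same rear directions as $Q$ and at distance at least~$3$ from one another. Call them \emph{seeds}. For each seed, fix a nested sequence of $j$-plates of sides $N, N+1, \dots, m$ that leads from the seed to~$Q$. Consecutive pairs in these sequences have at most $2^d m^{d+1}$ faces in all. By Lemma~\ref{le:faces}, $Q$ is good if some seed is good and all of these faces are good.

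The seeds are good independently of one another. So the probability that none is good is at most $e^{-\theta}$, where
\[
\theta = (m/2N)^{d-r+j}P_j(N).
\]
We claim that $\theta \geq (\log m)^2$. If $j \geq 3$, then \eqref{eq:a3} gives $\theta \geq (\sqrt{m}/4)^3 m^{-1/2} = m/64$, which is more than enough. If $j = 2$, then \eqref{eq:a2} gives
\[
\frac{\theta}{(\log m)^2} \geq \biggl(\frac{m}{4L_2}\biggr)^{D}\frac{e^{c_0\sqrt{L}/2}}{(\log m)^{4D+2}}.
\]
The right-hand side is increasing for $m \geq L_2$, and it exceeds $1$ at $m = L_2$ because $\log L_2 \leq \lambda L$. This proves the claim.

Each face is an $i$-plate with $i < j$ and side at least~$N$, and we claim that it fails to be good with probability at most $m^{-K-d-2}$. If $j = 2$, then by~\eqref{eq:one} this probability is at most $e^{-\sqrt{N}} \leq e^{-(\log m)^2}$, which suffices. If $j \geq 3$, we apply the induction hypothesis with $2(K+d+2)$ in place of~$K$. A union bound now gives
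\[
1 - P_j(m) \leq e^{-(\log m)^2} + 2^d m^{d+1}\cdot m^{-K-d-2} \leq m^{-K}. \qedhere
\]
\end{proof}

It remains to express the result in terms of~$n$. We must also treat the boundary of $[n]^d$, because a good plate may rely on infected sites just outside it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda = \log_{(r-1)}(n)$, let $c_{d,r} = c\sqrt{\lambda}/(2r)$, and let $p$ be the right-hand side of~\eqref{eq:main}. Then
\[
L = p^{-1/s} + O(1) = \frac{\Lambda}{\lambda} + \frac{c_{d,r}\sqrt{\Lambda}}{\lambda^2} + O(1),
\]
and therefore
\[
\log_{(r-1)}(L_r) = \lambda L - \frac{c\sqrt{L}}{r} = \Lambda - \frac{c\sqrt{\Lambda}}{2r\sqrt{\lambda}} + O(1).
\]
Hence $L_r \leq n - 2$ for large~$n$. The interior $Q = [2,n-1]^d$ of $[n]^d$ is an $r$-plate of side $n - 2$, so by Theorem~\ref{thm:aux}(b) it is good with probability $1 - o(1)$. All neighbors of its sites lie in $[n]^d$, so in that case the $r$-neighbor process on $[n]^d$ infects~$Q$.

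Now partition $[n]^d$ into its $3^d$ cells relative to~$Q$, and treat them in order of increasing codimension. When we reach a cell of codimension $i \geq 1$, each of its sites has $i$ infected inward neighbors. There are three cases.

If $i \geq r$, then the cell is infected at once.

If $i = r - 1$, then the cell is infected provided that it is occupied. This has probability $1 - o(1)$, since the cell has $(n-2)^s$ sites and $n/L \to \infty$.

If $1 \leq i \leq r - 2$, then the cell is the interior of a copy of $[n]^{d-i}$ in the boundary of $[n]^d$, and this copy contains none of the inward neighbors. So the cell is infected provided that it is a good $(r-i)$-plate in the lattice $\Z^{d-i}$ spanned by the copy, with $(d-i, r-i)$ in place of $(d,r)$. This change of parameters does not alter $s$ or~$L$. By Theorem~\ref{thm:aux}(b), the cell is therefore good with probability $1 - o(1)$ as long as
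\[
\log_{(r-i-1)}(n-2) \geq \lambda(d-i, r-i)\,L.
\]
This holds for large~$n$, because the left-hand side is at least $e^{\Lambda}/2$ and the right-hand side is $O(\Lambda)$.

By a union bound over the cells, $A \cap [n]^d$ percolates with probability $1 - o(1)$. In particular, $p_c([n]^d,r) \leq p$ for all sufficiently large~$n$.
\end{proof}

\section{Open Questions}\label{se:open}

Uzzell~\cite{Uzzell} conjectured that \eqref{eq:main} is sharp up to the value of $c_{d,r}$. We know of no proof of this apart from the case $d = r = 2$, which was settled in~\cite{HM}, and our argument has no bearing on lower bounds.

We have also made no attempt to optimize $c_{d,r}$. Lemma~\ref{le:step} uses only one kind of detour, and only when the shortest side is between $L$ and~$2L$. It would be interesting to know whether a recursion with more moves can identify the exact coefficient of the second term in higher dimensions, in the spirit of~\cite{HT}.

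\end{document}
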